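\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\kk}{{\mathbf k}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}

\begin{document}

\title[Schlosser's multilateral transformation]
{A short proof of Schlosser's multilateral very-well-poised
transformation of $q$-IPD type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of M.~Schlosser's transformation for
multilateral very-well-poised $A_{r-1}$ basic hypergeometric series with
integral parameter differences. After multiplication by an explicit product,
the series becomes the sum of a symmetric function over a lattice of
$q$-shifts. Symmetry removes the poles of this sum, and periodicity then shows
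that it depends only on the product of the variables. The transformation
compares two of its values. The proof uses no summation theorem and no
induction on the number of parameters.
\end{abstract}

\maketitle

\section{Introduction}

Most classical identities for hypergeometric and basic hypergeometric series
(see G.~Gasper and M.~Rahman~\cite{GR}) have a fixed number of parameters.
The summation of B.~M.~Minton~\cite{Min} and P.~W.~Karlsson~\cite{Kar} is an
exception. It admits any number of pairs of an upper and a lower parameter
whose difference is a nonnegative integer. Basic analogues are due to
G.~Gasper~\cite{Gas}, and bilateral ones to W.~C.~Chu~\cite{Chu} and
M.~Schlosser~\cite{S2}. Following \cite{S1}, we say that such basic series are
of \emph{$q$-IPD type}, for ``integral parameter differences''.

The main result of M.~Schlosser's article~\cite[Theorem~4.2]{S1} is a
transformation between two very-well-poised multilateral series of this type on
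the root system $A_{r-1}$. It is Theorem~\ref{main} below. We know of two
earlier proofs. Both start from R.~A.~Gustafson's multilateral ${}_6\psi_6$
summation~\cite[Theorem~1.15]{Gus}, which was itself obtained by residue
calculus and theta function identities. The original proof adds the extra
parameters by induction, applying S.~C.~Milne's multiple
$q$-Pfaff--Saalsch\"utz summation~\cite{Mil} twice in each step.
H.~Rosengren~\cite[Theorem~3.1]{Ros} uses a different induction to reduce the
series to an explicit finite multiple sum, from which he reads off the
transformation~\cite[Corollary~4.2]{Ros}.

Here we prove the transformation directly, without evaluating any sum. We write
the terms of the series as $K(xq^{\kk})/K(x)$, where $k_1+\dots+k_n=0$ and $K$
is a symmetric function of $n=r+1$ variables. The sum $\sum_{\kk}K(xq^{\kk})$
has at most simple poles, and they lie on the mirrors of reflections that leave
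the sum invariant. This forces the poles to cancel. Being periodic, the sum can
then depend only on $x_1\cdots x_n$, and this statement is the transformation.
The extra pairs of parameters contribute a polynomial factor to $K$, which
affects only the region of convergence.

The technique has a history. Dividing a skew-symmetric lattice sum by a product
of theta functions is the regularization used by M.~Ito and
P.~J.~Forrester~\cite{IF}, who trace it to K.~Aomoto. Their treatment of the
Milne--Gustafson ${}_1\psi_1$ summation in \cite[Section~3.4]{IF} is the closest
precedent for our argument, and it contains a summand very similar to $K$.
Lattice sums that are independent of their base point also occur in the work of
I.~G.~Macdonald~\cite{Mac} and J.~F.~van~Diejen~\cite{vD}. The symmetric form of
the transformation, and the change of variables leading to it, are taken from
H.~Rosengren~\cite[Section~4.1]{Ros}. What we add is the observation that
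regularization alone proves the full $q$-IPD transformation. The difference
equations and asymptotics that \cite{IF} needs to evaluate its sums play no
role.

Section~\ref{secone} fixes notation. In Section~\ref{secmult} we rewrite and
estimate the general term of the series, and in Section~\ref{secmain} we prove
the transformation. Section~\ref{secz} is a supplement, not used in that proof.
There the same lemma yields R.~A.~Gustafson's summations and M.~Schlosser's
companion transformation with an independent argument~\cite[Theorem~4.6]{S1}.

\section{Notation and one-dimensional identities}\label{secone}

Fix $q$ with $0<|q|<1$. We omit the base and write, for $k\in\ZZ$,
\begin{equation*}
(u)_\infty=\prod_{j\ge0}(1-uq^j),\qquad
(u)_k=\frac{(u)_\infty}{(uq^k)_\infty},\qquad
\tau_k(u)=(-u)^kq^{k(k-1)/2}.
\end{equation*}
As usual, $(u_1,\dots,u_p)_k=(u_1)_k\cdots(u_p)_k$, and $a/bc$ means $a/(bc)$.
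All parameters are nonzero complex numbers.

Applying $1-v=-v(1-1/v)$ to each factor of $(u)_k$ gives
\begin{equation}\label{refl}
(u)_k\,(q/u)_{-k}=\tau_k(u).
\end{equation}
It follows that, for every integer $m$,
\begin{align}
\frac{(u)_{-m}}{(v)_{-m}}&=\Big(\frac vu\Big)^m\frac{(q/v)_m}{(q/u)_m},
\label{neg}\\
(qu)_m\,(q/u)_{-m}&=\tau_m(u)\,\frac{1-uq^m}{1-u}.\label{pair}
\end{align}
From the definition and \eqref{neg} we get
\begin{equation}\label{cases}
(q/u,v)_\infty\frac{(u)_k}{(v)_k}=
\begin{cases}
(u)_k\,(q/u,vq^k)_\infty,&k\ge0,\\
(v/u)^m\,(q/v)_m\,(q^{1+m}/u,v)_\infty,&k=-m<0.
\end{cases}
\end{equation}
Finally, a pair of parameters of $q$-IPD type contributes a polynomial in $q^k$:
\begin{equation}\label{ipd}
\frac{(uq^N)_k}{(u)_k}=\frac{(uq^k)_N}{(u)_N},\qquad N=0,1,2,\dots.
\end{equation}

\section{Preliminaries on multiple series}\label{secmult}

Let $n\ge1$. For $x\in(\CC^*)^n$ and $\kk\in\ZZ^n$, put
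\begin{gather*}
X=x_1\cdots x_n,\qquad \Delta(x)=\prod_{i<j}(x_i-x_j),\qquad
xq^{\kk}=(x_1q^{k_1},\dots,x_nq^{k_n}),\\
|\kk|=k_1+\dots+k_n,\qquad \nu(\kk)=\sum_{i=1}^n\max(-k_i,0).
\end{gather*}
Fix parameters $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$, with
products $\alpha$ and $\beta$, and a polynomial $P$ of degree $M\ge0$. Set
\begin{equation*}
w=q^{1-n-M}\beta/\alpha.
\end{equation*}
We study the series $S(x)=\sum_{|\kk|=0}T_{\kk}(x)$, where
\begin{equation*}
T_{\kk}(x)=\frac{\Delta(xq^{\kk})}{\Delta(x)}
\prod_{i=1}^n\frac{P(x_iq^{k_i})}{P(x_i)}
\prod_{i,j=1}^n\frac{(\alpha_jx_i)_{k_i}}{(\beta_jx_i)_{k_i}}.
\end{equation*}
The symmetric function mentioned in the introduction is
\begin{equation*}
K(x)=\frac{\varphi(x_1)\cdots\varphi(x_n)}{\prod_{i\ne j}(qx_i/x_j)_\infty},
\qquad\text{where}\quad
\varphi(t)=P(t)\prod_{j=1}^n(q/\alpha_jt,\beta_jt)_\infty.
\end{equation*}

\begin{Lemma}\label{term}
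As meromorphic functions,
$K(x)T_{\kk}(x)=\tau_{|\kk|}(\alpha X)\,K(xq^{\kk})$.
In particular, $T_{\kk}(x)=K(xq^{\kk})/K(x)$ when $|\kk|=0$.
\end{Lemma}

\begin{proof}
By \eqref{refl},
\begin{equation*}
\frac{\varphi(x_iq^{k_i})}{\varphi(x_i)}
=\frac1{\alpha^{k_i}\tau_{k_i}(x_i)^n}\,\frac{P(x_iq^{k_i})}{P(x_i)}
\prod_{j=1}^n\frac{(\alpha_jx_i)_{k_i}}{(\beta_jx_i)_{k_i}}.
\end{equation*}
By \eqref{pair}, the denominator of $K$ contributes to $K(xq^{\kk})/K(x)$ the
factor
\begin{align*}
\prod_{i\ne j}(qx_i/x_j)_{k_i-k_j}
&=\frac{\Delta(xq^{\kk})}{\Delta(x)}\prod_{i<j}q^{-k_i}\tau_{k_j-k_i}(x_j/x_i)\\
&=\frac{\Delta(xq^{\kk})}{\Delta(x)}\,
\frac{\prod_i\tau_{k_i}(x_i)^n}{\tau_{|\kk|}(X)}.
\end{align*}
The last step equates two monomials. In both, the sign is $(-1)^{(n-1)|\kk|}$,
the exponent of $x_i$ is $nk_i-|\kk|$, and the exponent of $q$ is
$\frac12\big(n\sum_ik_i^2-|\kk|^2-(n-1)|\kk|\big)$. Multiplying all the factors
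gives the lemma.
\end{proof}

To clear denominators, put
\begin{equation*}
D(x)=\Delta(x)\prod_{i\ne j}(qx_i/x_j)_\infty.
\end{equation*}
This function is holomorphic on $(\CC^*)^n$. It vanishes to first order on each
hyperplane $x_i=q^mx_j$, where $i<j$ and $m\in\ZZ$, and nowhere else. We call
these hyperplanes \emph{mirrors}. Only finitely many of them meet a given
compact subset of $(\CC^*)^n$.

\begin{Lemma}\label{bound}
The function $H_{\kk}=DKT_{\kk}$ is holomorphic on $(\CC^*)^n$, and
$H_{\kk}(x)=O(|w|^{\nu(\kk)})$ for $\kk\in\ZZ^n$. The bound is locally uniform
in $x$, the $\alpha_j$, the $\beta_j$ and the coefficients of $P$.
\end{Lemma}

\begin{proof}
We have
\begin{equation*}
H_{\kk}(x)=\Delta(xq^{\kk})\prod_{i=1}^nP(x_iq^{k_i})\cdot
\prod_{i,j=1}^n(q/\alpha_jx_i,\beta_jx_i)_\infty
\frac{(\alpha_jx_i)_{k_i}}{(\beta_jx_i)_{k_i}}.
\end{equation*}
The $q$-shifted factorials on the right of \eqref{cases} are holomorphic, and
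they are bounded independently of $k$ for $u,v$ in compact subsets of $\CC^*$.
So the double product is holomorphic and $O(|\beta/\alpha|^{\nu(\kk)})$. The
polynomial $\Delta(x)\prod_iP(x_i)$ has degree $n-1+M$ in each variable, so its
value at $xq^{\kk}$ is $O(|q|^{(1-n-M)\nu(\kk)})$.
\end{proof}

\section{The multilateral very-well-poised transformation}\label{secmain}

We first prove the transformation in its symmetric form
(cf.~\cite[Corollary~4.2]{Ros}).

\begin{Lemma}\label{key}
Let $|w|<1$. Then
\begin{equation}\label{Rdef}
R(x):=K(x)S(x)=\sum_{|\kk|=0}K(xq^{\kk})
\end{equation}
extends holomorphically to $(\CC^*)^n$ and depends only on $X=x_1\cdots x_n$.
\end{Lemma}

\begin{proof}
If $|\kk|=0$, then $\nu(\kk)=\frac12\sum_i|k_i|$. By Lemma~\ref{bound}, the
series $H=\sum_{|\kk|=0}H_{\kk}$ therefore converges absolutely and locally
uniformly. Thus $H$ is holomorphic and $R=H/D$. The second expression in
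\eqref{Rdef}, which comes from Lemma~\ref{term}, shows that $R$ is symmetric and
invariant under all shifts $x\mapsto xq^{\kk}$ with $|\kk|=0$.

Consider a mirror $\ell=0$, where $\ell=x_i-q^mx_j$. The reflection
\begin{equation*}
\sigma\colon(x_i,x_j)\mapsto(q^mx_j,q^{-m}x_i)
\end{equation*}
is a transposition followed by such a shift, so it preserves $R$. It fixes the
mirror pointwise and sends $\ell$ to $-\ell$. Near a point that lies on this
mirror and on no other, $\ell R$ is holomorphic and odd under $\sigma$. Hence
$\ell R$ vanishes at that point, and so does $H=(D/\ell)\cdot\ell R$. By
continuity, $H$ vanishes on every mirror. Locally, $D$ is a nonvanishing
function times a product of pairwise nonproportional linear forms $\ell$.
Dividing $H$ by these one at a time, we see that $R=H/D$ is holomorphic.

Now let $i<n$. The function $t\mapsto R(x_1,\dots,tx_i,\dots,x_n/t)$ is
holomorphic on $\CC^*$ and invariant under $t\mapsto qt$. Its Laurent
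coefficients satisfy $c_p=q^pc_p$, so it is constant. Taking $t=1/x_i$ for
$i=1,\dots,n-1$ in turn gives $R(x)=R(1,\dots,1,X)$.
\end{proof}

It remains to translate the lemma into the notation of \cite{S1}. Let $b,e,f,z$
be $r$-tuples and $g,h$ be $s$-tuples. Write $B$, $E$, $F$ for the products of
the entries of $b$, $e$, $f$. The series called ${}_{6+2s}\Psi^{(r)}_{6+2s}$ in
\cite{S1} is
\begin{multline}\label{Psi}
\Psi[a;b;c,d;e;z;g;h\,|\,w]
=\sum_{\kk\in\ZZ^r}\Bigg(\frac{\Delta(zq^{\kk})}{\Delta(z)}
\prod_{i=1}^r\frac{1-az_iq^{k_i+|\kk|}}{1-az_i}\\
\times\prod_{i,j=1}^r\frac{(b_jz_i/z_j)_{k_i}}{(aqz_i/e_jz_j)_{k_i}}
\prod_{i=1}^r\frac{(cz_i,g_1z_i,\dots,g_sz_i)_{k_i}}
{(aqz_i/d,aqz_i/h_1,\dots,aqz_i/h_s)_{k_i}}\\
\times\frac{(d,h_1,\dots,h_s)_{|\kk|}}{(aq/c,aq/g_1,\dots,aq/g_s)_{|\kk|}}
\prod_{i=1}^r\frac{(e_iz_i)_{|\kk|}}{(aqz_i/b_i)_{|\kk|}}\;w^{|\kk|}\Bigg).
\end{multline}

\begin{Theorem}[(Schlosser) A multilateral very-well-poised $A_{r-1}$ $q$-IPD
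type transformation]\label{main}
Let $r\ge1$ and $s\ge0$, and let $N_1,\dots,N_s$ be nonnegative integers with
sum $M$. Put $g_l=aq^{1+N_l}/h_l$ and $w=a^{r+1}q^{1-M}/BcdE$, and let
\begin{gather*}
a'=\frac Fa,\qquad b_i'=\frac{e_if_i}a,\qquad c'=\frac da,\qquad
d'=\frac{cF}a,\qquad e_i'=\frac{b_iF}{af_i},\\
z_i'=\frac{f_i}{z_i},\qquad g_l'=\frac{h_l}a,\qquad
h_l'=\frac{Fq^{1+N_l}}{h_l}.
\end{gather*}
If $|w|<1$ and no denominator vanishes, then
\begin{equation}\label{maingl}
\Psi[a;b;c,d;e;z;g;h\,|\,w]
=\frac{\Pi(f_1,\dots,f_r)}{\Pi(1,\dots,1)}\,
\Psi[a';b';c',d';e';z';g';h'\,|\,w],
\end{equation}
where
\begin{multline*}
\Pi(f_1,\dots,f_r)=(Fq/d,aq/cF)_\infty
\prod_{l=1}^s\bigg[(Fq/h_l)_{N_l}\prod_{i=1}^r(aqz_i/f_ih_l)_{N_l}\bigg]\\
\times\prod_{i,j=1}^r
\frac{(aqz_i/e_jf_iz_j,\,qf_jz_i/b_iz_j)_\infty}{(qf_jz_i/f_iz_j)_\infty}\\
\times\prod_{i=1}^r
\frac{(Fq/e_iz_i,\,aqz_i/b_iF,\,aqz_i/df_i,\,qf_i/cz_i)_\infty}
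{(qFf_i/az_i,\,aqz_i/Ff_i)_\infty}.
\end{multline*}
\end{Theorem}

\begin{proof}
Suppose first that the parameters are generic. Take $n=r+1$ and
\begin{gather}
\alpha_j=\frac{b_j}{z_j},\quad \beta_j=\frac{aq}{e_jz_j}\quad(j\le r),\qquad
\alpha_n=c,\quad\beta_n=\frac{aq}d,\notag\\
P(t)=\prod_{l=1}^s(aqt/h_l)_{N_l},\qquad x=(z_1,\dots,z_r,1/a).\label{dict}
\end{gather}
Then $\beta/\alpha=(aq)^{r+1}/BcdE$, so the two definitions of $w$ agree. The
point
\begin{equation*}
y=(z_1/f_1,\dots,z_r/f_r,F/a)
\end{equation*}
has the same product of coordinates as $x$. By Lemma~\ref{key},
\begin{equation}\label{sym}
S(x)=\frac{K(y)}{K(x)}\,S(y).
\end{equation}
We check that this is \eqref{maingl}.

\emph{The left side.} Let $\kk=(k_1,\dots,k_r,-m)$ with $m=k_1+\dots+k_r$. By
\eqref{neg} and \eqref{ipd}, the factors of $T_{\kk}(x)$ that involve $x_n$ are
\begin{align*}
\prod_{i=1}^r\frac{x_iq^{k_i}-x_nq^{-m}}{x_i-x_n}
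&=q^{-rm}\prod_{i=1}^r\frac{1-az_iq^{k_i+m}}{1-az_i},\\
\frac{P(x_nq^{-m})}{P(x_n)}
&=q^{-Mm}\prod_{l=1}^s\frac{(h_l)_m}{(aq/g_l)_m},\\
\prod_{j=1}^n\frac{(\alpha_jx_n)_{-m}}{(\beta_jx_n)_{-m}}
&=\Big(\frac\beta\alpha\Big)^m\frac{(d)_m}{(aq/c)_m}
\prod_{j=1}^r\frac{(e_jz_j)_m}{(aqz_j/b_j)_m}.
\end{align*}
The three powers multiply to $w^m$. By \eqref{ipd}, the remaining factors are
$\Delta(zq^{\kk})/\Delta(z)$ and the second line of \eqref{Psi}. Hence $S(x)$ is
the left side of \eqref{maingl}, term by term.

\emph{The series on the right.} The primed parameters also satisfy
$g_l'=a'q^{1+N_l}/h_l'$. Inserting them in \eqref{dict} gives
\begin{equation*}
\alpha_j'=q/\beta_j,\qquad\beta_j'=q/\alpha_j,\qquad
P'(t)=\prod_{l=1}^s(h_lq^{-N_l}t/a)_{N_l},\qquad x'=1/y,
\end{equation*}
where the inverse is taken in each coordinate. In particular $w'=w$, so by the
previous step the series on the right of \eqref{maingl} is $S'(1/y)$. The zeros
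of $P'$ are the reciprocals of those of $P$, so $\varphi'(t)$ is a constant
multiple of $t^M\varphi(1/t)$. For $|\kk|=0$, Lemma~\ref{term} now gives
\begin{equation*}
T'_{\kk}(1/y)=\frac{K'(q^{\kk}/y)}{K'(1/y)}=\frac{K(yq^{-\kk})}{K(y)}
=T_{-\kk}(y).
\end{equation*}
Thus $S'(1/y)=S(y)$.

\emph{The prefactor.} The product over $l$ in $\Pi$ is $\prod_{i=1}^nP(y_i)$.
The infinite products in $K(y)$ have the following arguments:
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&\beta_jy_i&q/\alpha_jy_i&qy_i/y_j\ \ (i\ne j)\\\hline
i,j\le r&aqz_i/e_jf_iz_j&qf_iz_j/b_jz_i&qf_jz_i/f_iz_j\\
i\le r,\ j=n&aqz_i/df_i&qf_i/cz_i&aqz_i/Ff_i\\
i=n,\ j\le r&Fq/e_jz_j&aqz_j/b_jF&qFf_j/az_j\\
i=j=n&Fq/d&aq/cF&
\end{array}
\end{equation*}
So $K(y)=(q)_\infty^r\,\Pi(f_1,\dots,f_r)$. Setting all $f_i=1$ gives
$K(x)=(q)_\infty^r\,\Pi(1,\dots,1)$.

This proves \eqref{maingl} for generic parameters. By Lemma~\ref{bound}, both
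series converge locally uniformly in the parameters wherever $|w|<1$ and no
denominator vanishes. The general case follows by continuity.
\end{proof}

As in \cite[Corollary~4.3]{S1}, a suitable choice of the second point turns the
transformation into a summation. We state it in the symmetric notation of
\cite[Corollary~4.3]{Ros}. From now on the $\alpha_j$ and $\beta_j$ are generic,
we write $R(X)$ for $R(x)$, and we put
\begin{equation}\label{Gdef}
G=\prod_{i,j=1}^n
\frac{(\beta_i/\alpha_j,\,qx_i/x_j)_\infty}{(q/\alpha_jx_i,\,\beta_jx_i)_\infty}.
\end{equation}

\begin{Corollary}[(Schlosser) A multilateral $q$-IPD type summation]\label{chu}
If $|w|<1$, then
\begin{equation}\label{value}
R(q^n/\beta)=(q)_\infty^n\prod_{i=1}^nP(q/\beta_i)
\prod_{i,j=1}^n(\beta_i/\alpha_j)_\infty.
\end{equation}
Equivalently, $S(x)=G\prod_iP(q/\beta_i)/P(x_i)$ whenever $\beta X=q^n$.
\end{Corollary}

\begin{proof}
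Evaluate \eqref{Rdef} at $x_i=q/\beta_i$. Then $\varphi(x_iq^{k_i})$ contains
the factor $(q^{1+k_i})_\infty$, which is zero for $k_i<0$. Only $\kk=0$
contributes, and $K(x)$ is the right side of \eqref{value}.
\end{proof}

\section{Multilateral identities with an independent argument}\label{secz}

The second transformation of \cite{S1} is derived there from
R.~A.~Gustafson's multilateral ${}_1\psi_1$ summation, a multiple $q$-binomial
theorem, and induction. We show that Lemma~\ref{key} gives the ${}_1\psi_1$
summation, and that the transformation then follows by linearity. The only
outside result used is S.~Ramanujan's one-dimensional sum
\cite[Eq.~(5.2.1)]{GR},
\begin{equation}\label{ram}
\sum_{m\in\ZZ}\frac{(u)_m}{(wu)_m}\,z^m
=\frac{(q,w,uz,q/uz)_\infty}{(wu,q/u,z,w/z)_\infty},\qquad |w|<|z|<1.
\end{equation}
In this section $z$ is a single variable, and $P=1$, so that
$w=q^{1-n}\beta/\alpha$. Identities are proved for generic parameters, and
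extend by continuity as before.

\begin{Proposition}[(Gustafson) The $A_{n-1}$ ${}_6\psi_6$ and ${}_1\psi_1$
summations]\label{gus}
Let $|w|<1$ and $u=\alpha X$. For every integer $m$,
\begin{equation}\label{g66}
\sum_{|\kk|=m}T_{\kk}(x)
=\frac{(u)_m}{(wu)_m}\,\frac{(q/u,wu)_\infty}{(q,w)_\infty}\,G.
\end{equation}
If $|w|<|z|<1$, then
\begin{equation}\label{g11}
\sum_{\kk\in\ZZ^n}T_{\kk}(x)\,z^{|\kk|}
=\frac{(uz,q/uz)_\infty}{(z,w/z)_\infty}\,G.
\end{equation}
\end{Proposition}

\begin{proof}
Let $x_i=q^{l_i}/\beta_i$ with integers $l_i$ of sum less than $n$. Every term
of \eqref{Rdef} vanishes, since some $l_i+k_i\le0$. The same happens for
$x_i=q^{l_i}/\alpha_i$ with $\sum_il_i>0$, since some $l_i+k_i\ge1$. Thus $R(X)$
vanishes at all zeros of $(q/\alpha X,w\alpha X)_\infty$. These are simple
because $|w|<1$, so
\begin{equation*}
\gamma(X)=R(X)/(q/\alpha X,w\alpha X)_\infty
\end{equation*}
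is holomorphic on $\CC^*$. By Lemma~\ref{term} and \eqref{refl},
\begin{equation}\label{slice}
K(x)\sum_{|\kk|=m}T_{\kk}(x)=\tau_m(u)R(Xq^m)
=(q/u,wu)_\infty\frac{(u)_m}{(wu)_m}\,\gamma(Xq^m).
\end{equation}

We claim that $\gamma$ is constant. Let $x=tx^0$ with $|t|=1$, where $x^0$ lies
on no mirror and is chosen so that $|u|,|wu|\notin|q|^{\ZZ}$. Then $X$ runs over
a circle, and $|D(x)|$ is a nonzero constant. Put $m^-=\max(-m,0)$. If
$|\kk|=m$, then $\nu(\kk)=m^-+p$ and $\sum_i|k_i|=|m|+2p$ for some $p\ge0$.
Hence
\begin{equation}\label{count}
\sum_{|\kk|=m}|w|^{\nu(\kk)}
\le\sum_{p\ge0}(2|m|+4p+1)^n|w|^{m^-+p}
=O\big((1+|m|)^n|w|^{m^-}\big).
\end{equation}
By Lemma~\ref{bound}, the left side of \eqref{slice} obeys the same bound. By
\eqref{cases}, the coefficient of $\gamma(Xq^m)$ has modulus at least a positive
constant times $|w|^{m^-}$. So $\gamma(Xq^m)=O((1+|m|)^n)$ uniformly on the
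circle. Cauchy's estimates with $m\to\pm\infty$ now prove the claim.

At $X=q^n/\beta$ we have $wu=q$, so $\gamma=R(q^n/\beta)/(q,w)_\infty$.
Inserting \eqref{value} in \eqref{slice} gives \eqref{g66}. To obtain
\eqref{g11}, multiply by $z^m$ and sum using \eqref{ram}. The multiple series
converges absolutely by \eqref{count}.
\end{proof}

Now let $n=r$, and let $a,b,c,x,y$ be $r$-tuples. Write $A,B,C$ for the products
of the entries of $a,b,c$. For $\alpha_j=a_j/x_j$ and $\beta_j=b_j/x_j$ we have
$u=A$ and $w=Bq^{1-r}/A$, while $T_{\kk}(x)$ and \eqref{Gdef} become
\begin{align*}
T_{\kk}(a,b,x)&=\frac{\Delta(xq^{\kk})}{\Delta(x)}
\prod_{i,j=1}^r\frac{(a_jx_i/x_j)_{k_i}}{(b_jx_i/x_j)_{k_i}},\\
G(a,b,x)&=\prod_{i,j=1}^r
\frac{(b_jx_i/a_ix_j,\,qx_i/x_j)_\infty}{(qx_i/a_ix_j,\,b_jx_i/x_j)_\infty}.
\end{align*}
We also write $\theta(v)=(v,q/v)_\infty$.

\begin{Theorem}[(Schlosser) A multilateral $A_{r-1}$ $q$-IPD type
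transformation]\label{second}
Let $Q$ be a polynomial of degree $L$. Put $a_j'=a_jq/c_j$, $b_j'=b_jq/c_j$ and
$\lambda=q^r/C$. If $|Bq^{1-r-L}/A|<|z|<1$ and no denominator vanishes, then
\begin{multline*}
\sum_{\kk\in\ZZ^r}T_{\kk}(a,b,x)\,Q(q^{|\kk|})\,z^{|\kk|}\\
=\frac{\theta(Az)}{\theta(\lambda Az)}\,\frac{G(a,b,x)}{G(a',b',y)}
\sum_{\kk\in\ZZ^r}T_{\kk}(a',b',y)\,Q(\lambda q^{|\kk|})\,z^{|\kk|}.
\end{multline*}
\end{Theorem}

\begin{proof}
By linearity we may take $Q(t)=t^l$ with $0\le l\le L$. Both sums are then given
by \eqref{g11}, with argument $zq^l$ and the same $w$, and with $u=A$ and
$u=\lambda A$ respectively. The assertion reduces to
\begin{equation*}
\frac{\theta(Azq^l)}{\theta(Az)}
=\lambda^l\,\frac{\theta(\lambda Azq^l)}{\theta(\lambda Az)}.
\end{equation*}
By \eqref{refl}, both sides equal $1/\tau_l(Az)$.
\end{proof}

In view of \eqref{ipd}, the choice
$Q(t)=\prod_{i=1}^r\prod_{j=1}^s(h_{ij}t)_{N_{ij}}/(h_{ij})_{N_{ij}}$ gives
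exactly \cite[Theorem~4.6]{S1}.

\end{document}
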